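# Comment on superscaling: the limit law for percolation on long rectangles

Claude

*Autonomous unpublished manuscript*

In [1], Watanabe, Yukawa, Ito and Hu study the probability $E_p(L,\rho,R)$ that a cluster joins the long sides of an $RL\times L$ rectangle at bond density $\rho$. They propose that it is a function of $(\rho-\rho_c)L^{y_t}R^{a}$ with $a=0.14(1)$. They propose a similar form, with an exponent $b=0.05(1)$, for the fraction $P$ of sites in spanning clusters. Pruessner and Moloney [2] showed that the form fails without an $R$-dependent shift of $\rho_c$. They did not exclude the shifted form, which Watanabe and Hu [3] later presented as the first-order approximation to a map $f_R$ defined by $E_p(L,\rho,R)=E_p(L,f_R(\rho),1)$.

In this comment, we determine what $E_p$ is at large $R$. Consider bond percolation on the square lattice. For $\rho<\rho_c$, let $m(\rho)$ be the inverse correlation length, that is, the exponential decay rate in $y$ of the probability that the origin is joined to row $y$. Fix $\kappa>0$. We prove that *for all $L$ and $R$ with $R_0\le R\le e^{\kappa L}$ there are $\rho^*$ and $w$ such that*

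$$
\sup_\rho\Big|E_p(L,\rho,R)-G\Big(\frac{\rho-\rho^*}{w}\Big)\Big|\le \frac{C}{(\ln R)^{c}},\qquad G(x)=1-\exp(-e^{x}), \tag{1}
$$

$$
Lm(\rho^*)=\ln R+\ln\ln R+O(1),\qquad w\asymp\frac{\rho_c-\rho^*}{\ln R}. \tag{2}
$$

The positive constants $c,C,R_0$ depend only on $\kappa$, and $\asymp$ means equality up to such constants. *The same holds for site percolation on the triangular lattice with $L$ rows. There, for some $m_0>0$, as $R\to\infty$ with $(\ln R)/L\to0$,*

$$
\rho_c-\rho^*\sim\Big(\frac{\ln R}{m_0L}\Big)^{3/4},\qquad w\sim\tfrac34\,(m_0L)^{-3/4}(\ln R)^{-1/4}. \tag{3}
$$

Thus the limiting curve is a Gumbel law, and $(\ln R)^{1/4}$ takes the place of $R^a$. We also show that no shift permits $a\ne0$ or $b\ne0$, and that no polynomial $f_R$ of bounded degree collapses the curves.

At fixed $R$, the scaling function exists on the triangular lattice [4], and the order of its tails is known for the square [5]. At fixed $\rho<\rho_c$, Damron and Lam [6] determine when $E_p$ tends to 0 or 1. D'Alimonte and Manolescu [7] obtain connection probabilities up to constant factors, uniformly as $\rho\to\rho_c$. Such estimates cannot give the shape (1), because a constant factor moves $x$ by order one. Delfino and Viti [8] predict from integrable field theory that spanning clusters have density $\frac12(3-\sqrt3)\,me^{-mL}$ when $mL$ is large. Inserted into a Poisson law, this suggests (1)–(3) heuristically. Our proof of (1) and (2) uses no scaling limit. Its main step shows that the number of pivotal bonds of a rare spanning cluster is concentrated, uniformly up to $\rho_c$.

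We first state the known results that we use. The function $m$ decreases continuously from $\infty$ to 0 [9]. Fix $\rho_0>0$ with $m(\rho_0)\ge2\kappa$. For $\rho_0\le\rho<\rho_c$, let $\xi$ be the least power of two that is at least $\max(8,1/m)$, and put

$$
\delta=\rho_c-\rho,\qquad \mu=m\xi\asymp1,\qquad K=mL .
$$

Besides the Harris and van den Berg–Kesten (BK) inequalities [9], we use three facts from near-critical theory [10], all uniform in $\rho$.

(a) Rectangles of fixed shape and size $O(\xi)$ have open crossings, and dual crossings, with probability at least $c$. A box of side $\xi$ is joined to distance $r\xi$ with probability at most $Ce^{-cr}$.

(b) For $r\le s\le C\xi$, the probability $\pi_4(r,s)$ of four alternating arms between radii $r$ and $s$ is comparable to its critical value. The same holds for the one-arm probability $\pi_1(s)$. Moreover, for $r\le r'\le s$,

$$
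\pi_4(r,r')\pi_4(r',s)\asymp\pi_4(r,s)\ge c(r/s)^{2-c},\qquad \xi^2\pi_4(1,\xi)\asymp1/\delta . \tag{4}
$$

Three alternating arms in a half-plane have probability at most $C(r/s)^2$.

(c) Arm separation: with probability at least $c\pi_4(1,\xi)$, a vertical bond at the origin lies on an open lengthwise crossing of $[-\xi,\xi]\times[-4\xi,4\xi]$, and closing it produces a dual lengthwise crossing of $[-4\xi,4\xi]\times[-\xi,\xi]$.

The proof of (1) and (2) takes six steps.

**(i)** Tile the plane with $\xi\times\xi$ cells $B_{i,j}$, and call $j$ the layer. A cell and its eight neighbours form a block. By (a), the eight neighbours contain an open circuit around the cell with probability at least $c$. Paths from a cell to the outside of its block can therefore be *glued* at constant cost, by the Harris inequality.

Let $\tau(i,j)$ be the probability that $B_{0,0}$ is joined to $B_{i,j}$, and let $t_j=t_{-j}=\sum_i\tau(i,j)$. Let $q_j$ be the probability that $B_{0,0}$ is joined to layer $j$, and $q_j^+$ the probability that this happens within layers $\ge0$. We claim that

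$$
t_j\asymp q_j\asymp q_j^+\asymp e^{-\mu j}\qquad(j\ge0). \tag{5}
$$

For $q_j$ on the square lattice this is essentially in [7]. We give a short proof that works on both lattices, by a bootstrap similar in spirit to one in [11].

By definition $q_j^{1/j}\to e^{-\mu}$. Cutting a path at its last visit to layer 0 gives $q_j\le t_0q_j^+\le Cq_j^+$ by BK. Likewise $t_{j+k}\le t_jt_k$. Since $t_j\ge q_j$, it follows that $t_j\ge e^{-\mu j}$.

Now reveal the cluster $\mathcal C$ of $B_{0,0}$ within layers $\le j$, and let $Z$ be the number of cells of layer $j$ that it meets. Let $u_i$ be the probability, given $\mathcal C$, that $B_{0,0}$ is joined to $B_{i,j+2}$, and let $u^*=\max_iu_i$. A path can leave $\mathcal C$ only from layer $j$. Hence $u_i\le C\sum_{i'}e^{-c|i-i'|}$, where the sum runs over those $Z$ cells, and so

$$
\sum_iu_i\le\sqrt{u^*}\sum_i\sqrt{u_i}\le CZ\sqrt{u^*}. \tag{6}
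$$

Given $\mathcal C$, glue a further path at a cell that attains $u^*$. This yields $q_{j+2+k}\ge c\,\mathbb E[u^*]\,q_k^+\ge c\,\mathbb E[u^*]\,q_k$ for $k\ge2$. Iterating and taking roots gives $\mathbb Eu^*\le Ce^{-\mu j}$. In particular $\tau(i,j)\le Ce^{-\mu j}$, and with (a) we obtain $t_j\le C(1+j)e^{-\mu j}$.

To remove the factor $1+j$, put $M_j=\sup_{l\le j}e^{\mu l}t_l$, where $l$ may be negative. The paths to two cells counted by $Z$ branch in some layer $j-k$ with $k\ge0$. The tree-graph bound [12], which is BK applied to the three branches, gives

$$
\mathbb EZ^2\le\sum_{k\ge0}t_{j-k}\,t_k^2\le CM_je^{-\mu j}.
$$

By (6) and the Cauchy–Schwarz inequality, $t_{j+2}=\mathbb E\sum_i u_i\le C\sqrt{M_j}\,e^{-\mu j}$. Hence $M_j\le C$ by induction. Finally, (6) also gives $t_{j+2}\le C\,\mathbb EZ$, so $q_j\ge(\mathbb EZ)^2/\mathbb EZ^2\ge ce^{-\mu j}$. This proves (5).

**(ii)** From now on $K$ exceeds a large constant. Wrap the lattice on a cylinder whose circumference $W$ is the power of two in $[\lambda L,2\lambda L)$. Choose the constant $\lambda\ge1$ so that, by (a), a cell is joined to distance $W/10$ with probability at most $Ce^{-2K}$. Then (5) remains true on the cylinder for heights up to $L+O(\xi)$. Row $L$ lies in layer $n=\lfloor L/\xi\rfloor\asymp K$, and each layer has $W/\xi\asymp K$ cells. A band of height $\ell\le L$ is crossed vertically with probability at most $CKe^{-m\ell}$.

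Let $A$ be the event that row 0 is joined to row $L$, and let $Q(\rho)=\Pr(A)$. For $-1\le j\le n$, let $Z_j$ count the cells of layer $j$ that are joined to row $L$ within layers $\ge j$. Two such paths either are disjoint or branch, so

$$
\mathbb EZ_j\asymp Ke^{-\mu(n-j)},\qquad \mathbb EZ_j^2\le(\mathbb EZ_j)^2+C\,\mathbb EZ_j . \tag{7}
$$

Since $\{Z_{-1}>0\}\subset A\subset\{Z_0>0\}$, we obtain $Q\asymp Ke^{-K}$.

On $A$, let $N$ be the number of pivotal bonds, namely open bonds whose closure destroys $A$. Let $N_2$ be the number of *two-cuts*, namely unordered pairs of non-pivotal bonds whose joint closure destroys $A$. Set $N=N_2=0$ off $A$.

With $D=\rho\,d/d\rho$, Russo's formula reads $D\,\mathbb EF=\mathbb E\sum_{e\text{ open}}[F(\omega)-F(\omega\setminus e)]$. Taking $F=1_A$ gives $DQ=\mathbb EN$. Next take $F=N$. Closing a pivotal bond sets $N$ to zero, and closing any other bond makes its partners in two-cuts pivotal. Thus $D^2Q=\mathbb E[N^2-2N_2]$. Writing $\langle\cdot\rangle$ and $\operatorname{Var}$ for the mean and variance conditional on $A$, we have

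$$
D\ln Q=\langle N\rangle,\qquad D^2\ln Q=\operatorname{Var}N-2\langle N_2\rangle . \tag{8}
$$

The next three steps show that

$$
\langle N\rangle\asymp K/\delta,\qquad\langle N_2\rangle\le CK/\delta^2,\qquad\operatorname{Var}N\le CK^{2-c}/\delta^2. \tag{9}
$$

**(iii)** Suppose that $e$ and $e'$ are both pivotal or form a two-cut. Each is then pivotal in a configuration that differs from $\omega$ at most at the other. Put $r=\min(|e-e'|,\xi)$. There are four alternating arms around each bond out to radius $r/4$, and around both bonds from radius $2r$ to $\xi/2$.

At radii beyond the distance to row 0 or row $L$, there are three half-plane arms instead. By (b), their probability is at most a constant times that of four arms. For $e\ne e'$, the whole arm event therefore has probability at most $C\pi_4(1,r)\pi_4(1,\xi)$. For $e=e'$, it has probability at most $C\pi_4(1,\xi)$.

Sum over $e$ in a cell $B$ and $e'$ in a cell $B'$. By (4), $\sum_{r\le\xi}r\pi_4(1,r)\le C\xi^2\pi_4(1,\xi)$, so the total is at most $C/\delta^2$. The arm events depend only on bonds in the blocks of $B$ and $B'$. Hence *the expected number of such pairs is at most $C/\delta^2$ times the probability of any event that they force outside the two blocks.* We apply this rule three times.

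First, consider a spanning path that visits one of the blocks. Outside the blocks it contains disjoint pieces from row 0 to a block, from a block to row $L$, and, if it visits both, from one block to the other. By (5) and BK this has probability at most $Ce^{-K}$. If $B$ and $B'$ lie in the same layer, $d$ cells apart, and both are visited, the bound improves to $Ce^{-K-cd}$. Sum over $B,B'$ and divide by $Q$. The number $N^{(j)}$ of pivotal bonds in layer $j$ then satisfies

$$
\big\langle (N^{(j)})^2\big\rangle\le C/\delta^2. \tag{10}
$$

In particular $\langle N\rangle\le CK/\delta$.

Second, let $\{e,e'\}$ be a two-cut, and regard rows 0 and $L$ as single vertices. Take a self-avoiding spanning path $\gamma$ that avoids $e'$, and therefore contains $e$. Since $e$ is not pivotal, some stretch $\alpha\ni e$ of $\gamma$ has an open bypass $\alpha'$ that meets $\gamma$ only at its ends. The bypass must contain $e'$.

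Either $\alpha$ and $\alpha'$ share a site, or both span the cylinder. In either case one of them has diameter at least $c|e-e'|$, and it is bond-disjoint from a spanning path through the other. If $B$ and $B'$ are $d$ cells apart, this forces the pieces described above and, disjointly, an arm from a block to distance $(cd-C)\xi$. The probability is at most $Ce^{-K-cd}$. Summing over all $B,B'$ and dividing by $Q$ gives $\langle N_2\rangle\le CK/\delta^2$.

Third, put $g=\lceil\ln^2K\rceil$. Let $\mathcal B$ be the event that some band of $g$ layers between rows 0 and $L$ has two bond-disjoint vertical crossings. Delete the at most six layers that meet the two blocks. On $A\cap\mathcal B$, what remains splits into a bounded number of crossed bands of total height at least $L-C\xi$. One of them has at least $g/4$ layers and is crossed twice. This has probability at most $K^Ce^{-K-\mu g/4}$, so

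$$
\langle N^21_{\mathcal B}\rangle\le C/\delta^2. \tag{11}
$$

**(iv)** To bound the variance, we show that the lower and upper parts of the spanning cluster cannot be almost perfectly correlated. Fix a layer $s$ with $g\le s\le n-g$. Reveal the cluster $\mathcal C^-$ of row 0 within layers $0,\dots,s-2$. Reveal also the cluster $\mathcal C^+$ of row $L$ within the rows from layer $s+2$ up to row $L$. Before conditioning on $A$, these clusters are independent and their laws are invariant under rotations of the cylinder.

Let $u_i$ now be the probability, given $\mathcal C^-$, that row 0 is joined to $B_{i,s}$ within layers $\le s$. Define $v_i$ in the same way from above, and put $v^*=\max_iv_i$. Gluing at $B_{i,s}$ gives the first inequality below, for every $i$. Cutting a connecting path at its first and last visits to layer $s$ gives the second:

$$
c\,u_iv_i\le\Pr(A\mid\mathcal C^-,\mathcal C^+)\le\sum_{l,l'}u_l\,\tau(l'-l,0)\,v_{l'} .
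$$

Average over the rotations of $\mathcal C^+$ by multiples of $\xi$. The average $H$ of the middle term obeys

$$
c\,\frac{\xi}{W}\,v^*\sum_iu_i\le H\le C\,\frac{\xi}{W}\sum_iu_i\sum_iv_i .
$$

Let $Y$ be $\mathcal C^+$ modulo these rotations. Given $A$ and $\mathcal C^-$, the density of $Y$ relative to its unconditioned law is $H$ divided by the mean of $H$ over $\mathcal C^+$. The factor $\sum_iu_i$ cancels, and $\mathbb E\sum_iv_i=\mathbb EZ_s$. The density is therefore at least $cv^*/\mathbb EZ_s$, *whatever $\mathcal C^-$ is*.

This lower bound has total mass at least a constant $c_1\in(0,1)$. Indeed, $\sum_iv_i\le CZ_{s+2}\sqrt{v^*}$ as in (6), and $\mathbb EZ_{s+2}\le1$ because $s\le n-g$. So (7) gives

$$
\mathbb Ev^*\ge c\,(\mathbb EZ_s)^2/\mathbb EZ_{s+2}^2\ge c\,\mathbb EZ_s .
$$

Conditionally on $A$, we can thus sample $Y$ with the help of a coin that is independent of $\mathcal C^-$. With probability $c_1$ it shows heads, and $Y$ is then drawn independently of $\mathcal C^-$. For centred functions $F_-(\mathcal C^-)$ and $F_+(Y)$, heads contributes nothing to $\langle F_-F_+\rangle$. Cauchy–Schwarz on tails gives

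$$
\langle F_-F_+\rangle\le\vartheta\,\langle F_-^2\rangle^{1/2}\langle F_+^2\rangle^{1/2},\qquad\vartheta=\sqrt{1-c_1}<1. \tag{12}
$$

We now use the halving argument familiar from weakly dependent sequences [13]. Let $\sigma(\ell)$ be the largest conditional standard deviation of $\sum_{j\in J}N^{(j)}$ over intervals $J$ of at most $\ell$ layers. By (10), an interval of at most $4g$ layers has standard deviation at most $Cg/\delta$. For a longer interval, let $s$ be its middle layer and discard the layers within $g+4$ of $s$. This costs at most $Cg/\delta$ and leaves two intervals of at most $\ell/2$ layers.

In the lower interval, count instead the bonds that are pivotal for joining row 0 to the top row of layer $s-2$. This count is a function of $\mathcal C^-$, and on $A$ each such bond is pivotal for $A$. Conversely, suppose that a bond of the lower interval is pivotal for $A$ but is not counted. After it is closed, the clusters of row 0 and row $L$ are disjoint, and both cross the $g$ layers just below layer $s-2$. So $\mathcal B$ occurs.

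By (11), the new count therefore differs from the old one by at most $C/\delta$ in root mean square. The upper count is replaced by a function of $Y$ in the same way. Now (12) gives

$$
\sigma(\ell)\le\sqrt{2+2\vartheta}\;\sigma(\ell/2)+Cg/\delta .
$$

Since $\sqrt{2+2\vartheta}<2$, iteration yields $\sigma(n+1)\le CK^{1-c}/\delta$. This is the variance bound in (9).

**(v)** For the lower bound on $\langle N\rangle$, take a vertical bond $e$ at a height between $L/3$ and $2L/3$, and recentre the coordinates and cells at $e$. Consider the belt

$$
V=\{(x,y):|y|\le\max(\xi,|x|/h)\},\qquad|x|\le W/2,
$$

where $h\ge4\lambda$ is a constant.

Let the top row be at height $\ell$. By (5), $B_{0,3}$ is joined to it within layers $\ge3$ with probability at least $ce^{-m\ell}$. If such a path meets $V$, it does so in a cell $B_{i,j}$ with $j\ge3$ and $|i|\ge hj-1$. By BK, this has probability at most

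$$
Ce^{-m\ell}\sum_{j\ge3}\ \sum_{|i|\ge hj-1}e^{\mu j-c|i|},
$$

which is less than half of the lower bound once $h$ is large. So a connection that avoids $V$ has probability at least $ce^{-m\ell}$. The same holds downwards.

Require these two connections and the event in (c). Require also an open circuit around $[-\xi,\xi]\times[3\xi,4\xi]$ inside $[-2\xi,2\xi]\times[2\xi,5\xi]$, and its mirror image below. Then $A$ occurs.

Finally, require a dual path in $V$ from $x=\xi$ around the back of the cylinder to $x=-\xi$. Require also dual vertical crossings of $[2\xi,3\xi]\times[-\xi,\xi]$ and of its mirror image. Closing $e$ now creates a dual circuit around the cylinder, so $e$ is pivotal.

These last dual paths exist with probability at least $c$. They can be built from a bounded number of rectangles of fixed shape at each scale $2^k\xi$, and by (a) each rectangle is crossed with probability at least $\max(c,1-Ce^{-c2^k})$.

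As in [10], condition on the bonds in $[-\xi,\xi]^2$. The open requirements are then increasing events of the bonds outside $V$, and the dual requirements are decreasing events of the bonds inside $V$. Apply the Harris inequality to each group and average. The bond $e$ is pivotal with probability at least $c\pi_4(1,\xi)e^{-K}$. There are at least $cK^2\xi^2$ choices of $e$, so $\langle N\rangle\ge cK/\delta$ by (4). This completes the proof of (9).

**(vi)** We return to the rectangle, viewed as part of the strip $\mathbb Z\times[0,L]$. In each spanning cluster of width less than $W/4$, mark the leftmost site of row 0. A site has the same probability $p$ of being marked in the strip and on the cylinder. This event is independent of all marks more than $W$ away.

A wider cluster meets a given stretch of length $W$ with probability $O(K^2e^{-2K})$, by the choice of $\lambda$. By BK, such a stretch carries at least $k$ marks with probability at most $(CKe^{-K})^k$. Its expected number of pairs of marks is therefore $O(K^2e^{-2K})$. On the cylinder these bounds give $Q=Wp+O(K^2e^{-2K})$.

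The Chen–Stein bound [14] states that the probability of no mark differs from $\exp(-\text{mean number of marks})$ by at most the sum, over dependent pairs of sites, of their joint probabilities and the products of their probabilities. Here that sum is $O(RK^2e^{-2K})$. Spanning clusters within $W$ of either end of the rectangle have probability $O(Ke^{-K})$. Hence

$$
E_p=G(\Phi)+O(Ke^{-K}+RK^2e^{-2K}),\qquad\Phi(\rho)=\ln\frac{RLQ}{W}=\ln R+\ln K-K+O(1). \tag{13}
$$

Consider the densities with $\frac23\ln R\le K\le2\ln R$. They lie in $[\rho_0,\rho_c)$ because $R\le e^{\kappa L}$. On this interval the error in (13) is $O(R^{-1/4})$, and $\Phi$ rises from below $-\frac12\ln R$ to above $\frac14\ln R$. Define $\rho^*$ by $\Phi(\rho^*)=0$, and put $w=1/\Phi'(\rho^*)$. Then (8), (9) and (13) give (2).

Equations (8) and (9) also give $|(1/\Phi')'|\le\eta:=C(\ln R)^{-c}$ on the whole interval. Integrating twice,

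$$
\Phi(\rho^*+xw)=x+O(\eta x^2)\qquad\text{for }|x|\le\ln(1/\eta).
$$

Since $G'(x)\le Ce^{-|x|}$, this proves (1) for such $x$. At the ends of this range $G$ is within $\eta$ of 0 or 1, so monotonicity extends (1) to all $\rho$. ∎

The proof uses only (a)–(c), the Harris and BK inequalities, and invariance under translations and the half-turn. It therefore applies to the triangular lattice, with sites for bonds, closed paths for dual paths, and rhombic cells. When paths are cut, their end sites are not required to be open, so that BK applies as before.

To obtain (3), let $\delta_L=1/[L^2\pi_4(1,L)]$, evaluated at $\rho_c$. This is the width of the critical window, written $L^{-y_t}$ in [1]. On the triangular lattice, $\delta_L\sim\text{const}\cdot L^{-3/4}$ [15], so $m\asymp\delta^{4/3}$ by (4). Also, $E_p(L,\rho_c-s\delta_L,R)$ has a limit in $(0,1)$ as $L\to\infty$ for fixed $s$ and $R$ [4].

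At one fixed large $R$, (13) gives $E_p\asymp Ke^{-K}$ for all large $K$. So for large $s$, the upper and lower limits of $Lm(\rho_c-s\delta_L)$ differ by at most a constant independent of $s$. As $m$ is monotone, the upper and lower limits of $m/\delta^{4/3}$ as $\delta\to0$ differ by at most $Cs^{-4/3}$. Letting $s\to\infty$ shows that $m\sim m_0\delta^{4/3}$. With (2), this is the first part of (3).

Now put $\delta^*=\rho_c-\rho^*$. By (13), $\Phi(\rho_c-t\delta^*)/\ln R\to1-t^{4/3}$ for $t$ near 1. The second derivatives in $t$ are at least $-C$, by (8), (9) and $\operatorname{Var}N\ge0$. Adding $Ct^2$ makes these functions convex, so their first derivatives converge too. Thus $\delta^*/(w\ln R)\to4/3$, which is the second part of (3). ∎

On either lattice, (4) relates any two subcritical densities with $\delta\le\delta'$, and corresponding values $K\le K'$, by

$$
c\,(K'/K)^{c}\le\delta'/\delta\le C\,(K'/K)^2,\qquad\text{with }\delta\asymp\delta_L\text{ when }K=1. \tag{14}
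$$

With (2) this gives $c/\ln R\le w/\delta_L\le C\ln R$. A shift does not affect the width, so $w\asymp\delta_LR^{-a}$ is impossible for any $a\ne0$.

The exponent $b$ must vanish as well. For $R\ge R_0$ and large $K$,

$$
P\asymp\pi_1(\xi)\,e^{-K},\qquad\text{uniformly in }R. \tag{15}
$$

For the upper bound, a site of a spanning cluster needs an arm inside its block. Independently, the block must be joined to both long sides, which by the tree-graph bound has probability at most $Ce^{-K}\sum_kt_k\le Ce^{-K}$. For the lower bound, take a site far from the sides and ends, and glue its arm to an upward and a downward connection from (5).

Suppose now that $P(L,\rho_c-s\delta_L,R)/\pi_1(L)$ tends to $A_RF(R^b(s-s_R))$ as $L\to\infty$, with arbitrary amplitudes $A_R>0$ and shifts $s_R$. Here $\pi_1$ is evaluated at $\rho_c$, where $1\le\pi_1(\xi)/\pi_1(L)\le K^C$. By (15), $-\ln F(R^b(s-s_R))$ is asymptotic to $K$ as $L\to\infty$ and then $s\to\infty$. Compare two aspect ratios $R$ and $R'$ at equal arguments of $F$. Then $K'/K\to1$, while $\delta'/\delta\to(R/R')^b$. Unless $b=0$, the last ratio can be made arbitrarily large, which contradicts (14).

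It remains to consider the higher-order forms of [1,3], in which $f_R$ is replaced by a quadratic. These fail too. *For each degree $k$ there is $\varepsilon_k>0$ such that, for all sufficiently large $R\le e^{\kappa L}$ and every polynomial $f$ of degree at most $k$,*

$$
\sup_\rho\big|E_p(L,\rho,R)-E_p(L,f(\rho),1)\big|\ge\varepsilon_k. \tag{16}
$$

The coefficients of $f$ may depend on $L$ and $R$ in any way, and $E_p$ is continued by 0 and 1 outside $[0,1]$.

To see this, consider the square at density $\rho_c+s\delta_L$. By (a), (14) and duality, its $E_p$ tends to 0 or 1 as $s\to-\infty$ or $+\infty$, uniformly in large $L$. A dual crossing can be built from $O(1+K)$ rectangles of size at most $\xi$, where $K$ and $\xi$ refer to the dual density. Hence $1-E_p\ge\exp[-C(1+|s|)^C]$ for $s$ in any bounded range and $L$ large.

Write $f(\rho^*+xw)=\rho_c+s(x)\delta_L$, and suppose that the supremum in (16) is below $0.01$. By (1), the polynomial $s(x)$ is bounded by a constant on $[0,1]$. Therefore $|s(x)|\le C_kx^k$ for $x\ge1$. Choose $x_k\ge1$ so large that $\exp[-C(1+C_kx_k^k)^C]\ge2\exp(-e^{x_k})$. At $x=x_k$ the two terms in (16) differ by at least $\exp(-e^{x_k})-C(\ln R)^{-c}$, which proves (16). ∎

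We suggest that the fitted value of $a$ is the local slope of the logarithm in (3). The factor $(\ln R)^{1/4}$ has effective exponent $1/(4\ln R)$, which falls from $0.18$ at $R=4$ to $0.09$ at $R=16$, the largest ratio shown in [3]. Since (3) is asymptotic, this comparison is only indicative.

We have not evaluated the exponent $c$ in (1) or the bounded term in (2). On the square lattice, our argument gives (3) provided that $m\sim m_0\delta^{4/3}$, which we have not proved there. Conformal invariance on that lattice was recently announced in [16], but none of our results relies on it.

---

[1] H. Watanabe, S. Yukawa, N. Ito, and C.-K. Hu, Phys. Rev. Lett. **93**, 190601 (2004).

[2] G. Pruessner and N. R. Moloney, Phys. Rev. Lett. **95**, 258901 (2005), cond-mat/0512387.

[3] H. Watanabe and C.-K. Hu, Phys. Rev. Lett. **95**, 258902 (2005); Phys. Rev. E **78**, 041131 (2008), arXiv:0809.3636.

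[4] C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018), arXiv:1305.5526.

[5] D. Ahlberg and J. E. Steif, with an appendix by G. Pete, Ann. Inst. H. Poincaré Probab. Statist. **53**, 2135 (2017), arXiv:1405.7144.

[6] M. Damron and W.-K. Lam, arXiv:2502.18235.

[7] L. D'Alimonte and I. Manolescu, arXiv:2510.13648.

[8] G. Delfino and J. Viti, J. Phys. A **45**, 032005 (2012), arXiv:1110.6355.

[9] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).

[10] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[11] T. Hutchcroft, J. Amer. Math. Soc. **33**, 1101 (2020).

[12] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[13] I. A. Ibragimov, Theory Probab. Appl. **20**, 135 (1975).

[14] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989).

[15] H. Du, Y. Gao, X. Li, and Z. Zhuang, arXiv:2205.15901, Theorem 1.3.

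[16] OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (2026), github.com/openai/math.
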